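# Secure Multiple Unicast Against a Processing Eavesdropper and Corrupted Destinations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A source sends independent messages to $m$ destinations over a noiseless acyclic network. For $m=2$, Agarwal, Cardone and Fragouli showed that an external adversary who taps $k$ edges lowers every cut bound by exactly $k$. This paper strengthens the adversary in two ways. She may process the traffic of all edges and retain $k$ symbols per channel use, and she may corrupt $c$ destinations. The rates must then satisfy $R_A+k\min\{|A|,c+1\}\le M_A$ for every set $A$ of destinations with positive rates, where $M_A$ is the min-cut capacity. For any $m$ and any edge capacities, this bound is shown to be the secure capacity region when $c=0$, when $c\ge m-1$, and for every $c$ when each destination is attached to at most one relay. For $c=1$, the region of every network is given by a linear program of polynomial size. For each $c\ge2$, membership in the region is undecidable. Finally, for an adversary who only taps edges, one corrupted destination makes membership coNP-hard already when $m=2$.

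## I. Introduction

In secure multiple unicast, one source holds a separate message for each destination and must hide the messages from an adversary. Agarwal, Cardone and Fragouli [1] studied unit capacity networks in which the adversary taps any $k$ edges. They proved the outer bound
$$R_A\le[M_A-k]^+\qquad\text{for all }A\subseteq[m],\tag{1}$$
and their main result [1, Theorem 2] is that (1) is tight for two destinations.

That adversary learns nothing from the edges she does not tap, and she controls no destination. We remove both assumptions and ask what each removal costs in rate.

### A. Related Work

Cai and Yeung [2] found the secure multicast capacity. Khisti, Silva and Kschischang [3] treated two sinks with private and common messages. The authors of [1] later proved (1) tight on separable networks when $k=1$ or $m=3$ [4]. In these works the eavesdropper is external and her observations are linear.

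For a single message, stronger observations have been studied. Cheraghchi, Didier and Shokrollahi [5] allow linear preprocessing, and also arbitrary functions if a public side channel is available. Davì, Dziembowski and Venturi [6] protect stored data against bounded families of leakage functions. We borrow the idea of a union bound over a doubly exponential family, related to the argument of [7], and combine it with Marton's binning [8].

Cui, Ho and Kliewer [9] proved NP-hardness for restricted wiretap sets, and we adapt their clique gadget. Chan and Grant [10] encoded entropy regions in network problems, including secure ones. Our undecidability proof follows that idea and uses a theorem of Yashfe [11]. The adversary here is symmetric, so the reduction has to select the relevant coalitions through the topology.

### B. Contributions

1. We derive an outer bound for a *processing eavesdropper* who also corrupts $c$ destinations (Theorem 1).
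2. We prove that it is tight for $c=0$, for $c\ge m-1$, and for all $c$ when each destination is attached to at most one relay (Theorem 2). Thus the region (1) survives the stronger eavesdropper, for every $m$. For $m=2$, all values of $c$ are settled.
3. We determine what happens on the remaining networks. The bound can fail for $c=1$, where a linear program gives the exact region (Theorem 3). For every $c\ge2$ the region is undecidable (Theorem 4).
4. We show that the limit placed on the eavesdropper's processing is sharp, and we find the exact cost of adaptivity (Proposition 2).
5. For the wiretapper of [1] with corrupted destinations, we give the exact perfect secrecy region on a class of networks (Corollary 1), and we prove coNP-hardness for two destinations (Theorem 5).

Secrecy against a processing eavesdropper is necessarily statistical (Remark 1). Our codes have zero error and exponentially small leakage, but they are not explicit. As in [1], the adversary is passive and the relays have no randomness.

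### C. Paper Organization

Section II gives the model and Section III the outer bound. Section IV presents the scheme. Sections V and VI treat $c=1$ and $c\ge2$ on arbitrary topologies. Section VII compares different eavesdroppers.

## II. Setup and problem formulation

We write $[m]=\{1,\dots,m\}$, $R_A=\sum_{i\in A}R_i$ and $\operatorname{supp}R=\{i:R_i>0\}$. A variable indexed by a set is the corresponding tuple. A prime power $q$ is fixed, and logarithms are in base $q$.

The network is a directed acyclic graph, with parallel edges allowed. The source $S$ has no incoming edges, and the destinations $D_1,\dots,D_m$ have no outgoing edges. Edge $e$ has a real capacity $C_e\ge0$. The min-cut capacity between $S$ and $\{D_i:i\in A\}$ is $M_A$, with $M_\emptyset=0$.

At block length $n$, the messages $W_i\in\mathbb F_q^{\lfloor nR_i\rfloor}$ are independent and uniform, and edge $e$ carries $X_e\in\mathbb F_q^{\lfloor nC_e\rfloor}$. The source encodes at random. Every other node sends deterministic functions of what it receives. We write $X$ for all the traffic and $Y_i$ for the traffic entering $D_i$.

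Eve corrupts a set $T\subseteq[m]$ with $|T|\le c$ and sees $Y_T$. She then chooses a map $\phi$ from a family $\Phi_n$, possibly depending on $Y_T$. Her *view* is $(Y_T,\phi(X))$.

**Definition 1 (Eavesdroppers).** For unit capacities and integer $k$, the *wiretapper* has the maps $X\mapsto X_Z$, where $Z$ is a set of at most $k$ edges. For arbitrary capacities and real $k\ge0$, a *processing eavesdropper of rate $k$* has any family of maps into $\mathbb F_q^{\lfloor kn\rfloor}$ with the following properties.

- **(P1)** It contains every map $(L_eX_e)_e$, where the matrices $L_e$ have at most $kn$ rows in total. Short outputs are padded with zeros.
- **(P2)** $\log|\Phi_n|\le q^{kn+o(n)}$.

For example, she may have all maps of the following two kinds at once:

- each output symbol is an arbitrary function of at most $kn$ linear forms in $X$;
- the output symbols are linear forms in $X$, chosen adaptively.

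Here (P2) holds because $X$ has $O(n)$ symbols. If all $C_e\le k$, the first kind includes arbitrary functions of every edge, $(f_e(X_e))_e$, of total length $\lfloor kn\rfloor$. Our converses use only (P1), and our schemes use only (P2).

**Definition 2 (Secure Capacity Region).** For a code, let $\varepsilon_n$ be the largest total variation distance between Eve's views under two message tuples that agree on $T$. The maximum is over the tuples, over $T$ and over her strategies. A tuple $R$ is *securely achievable* if for all large $n$ there are codes in which each $D_i$ decodes $W_i$ without error, and $\varepsilon_n\to0$. Secrecy is *perfect* if $\varepsilon_n=0$. The closure of the set of achievable tuples is $\mathcal R_c$ for a processing eavesdropper and $\mathcal R_c^{\rm tap}$ for the wiretapper.

With unit capacities and integer $k$, (P1) gives $\mathcal R_c\subseteq\mathcal R_c^{\rm tap}$. All alphabets have size $q^{O(n)}$, so by continuity of entropy $\varepsilon_n\to0$ implies
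$$\max_{\phi\in\Phi_n}I\big(W_{[m]\setminus T};Y_T,\phi(X)\big)=o(n).\tag{2}$$
The converses in Sections III–VI need only (2) and vanishing error probability.

**Remark 1.** For $k>0$ and large $n$, one symbol from each edge suffices to learn any linear form in $X$. The laws of these forms determine the law of $X$. Hence perfect secrecy against a processing eavesdropper is impossible at positive rates. Any scheme with linear decoders, such as that of [1], leaks message symbols to her.

We call a pair $(B,T)$ of disjoint subsets of $[m]$ *admissible* if $B\ne\emptyset$ and $|T|\le c$.

## III. Outer bound

Let $\mathcal H$ be the set of limit points, as $n\to\infty$, of the functions $F\mapsto H(X_F)/n$ on edge sets. We allow all distributions of the source outputs and all relay maps. This set is compact, and we use entropy notation for its elements. Each $h\in\mathcal H$ obeys Shannon's inequalities, the capacity constraints and the functional dependencies of the network. It is also *almost entropic*, that is, it lies in the closed convex cone formed by limits of entropy functions.

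**Lemma 1.**

(i) If $R\in\mathcal R_c$, then some $h\in\mathcal H$ satisfies
$$h(Y_B\mid Y_T)\ge R_B+k\quad\text{for all admissible }(B,T)\text{ with }R_B>0.\tag{3}$$

(ii) If $R\in\mathcal R_c^{\rm tap}$, then some $h\in\mathcal H$ satisfies $h(Y_B\mid Y_T,X_Z)\ge R_B$ for all admissible $(B,T)$ and all $|Z|\le k$.

The proof is in Appendix A. The idea in (i) is that Eve can compress each edge. Spreading a small key over many edges therefore does not hide it.

**Theorem 1.** Every $R\in\mathcal R_c$ satisfies
$$R_A+k\min\{|A|,c+1\}\le M_A\qquad\text{for all }A\subseteq\operatorname{supp}R.\tag{4}$$

*Proof.* Let $A\neq\emptyset$ and $t=\min\{|A|,c+1\}$. Partition $A$ into nonempty sets $B_1,\dots,B_t$, of which the first $t-1$ are singletons. With $h$ from Lemma 1(i),
$$M_A\overset{\rm(a)}{\ge}h(Y_A)\overset{\rm(b)}{=}\sum_{j=1}^t h\big(Y_{B_j}\mid Y_{B_1\cup\dots\cup B_{j-1}}\big)\overset{\rm(c)}{\ge}R_A+tk .$$
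Here (a) holds because a min-cut determines $Y_A$, and (b) is the chain rule. Step (c) is (3), since each conditioning set has at most $c$ elements. ∎

For $c=0$, the regions (4) and (1) coincide.

## IV. Capacity achieving scheme

**Theorem 2.** The region $\mathcal R_c$ equals (4) in each of the following cases:

1. $c=0$;
2. $c\ge m-1$;
3. $c$ is arbitrary, and each destination has at most one in-neighbor other than $S$.

In particular, for $m=2$ and $c=1$, a pair of positive rates is in the capacity region exactly when
$$R_1\le M_{\{1\}}-k,\qquad R_2\le M_{\{2\}}-k,\qquad R_1+R_2\le M_{\{1,2\}}-2k .$$

In all achievability proofs, destinations of rate zero are sent nothing and are deleted.

### A. Secure Transmission Scheme

An *inner code* makes the source outputs functions of a uniform element $\omega$ of a finite set $\Omega$, and it fixes the relay maps. It carries no messages. We call it *flat* if $Y_A$ is uniform on its range for every $A\subseteq[m]$. Linear inner codes are flat.

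To carry messages, we give each possible value of $Y_i$ a label in $\mathbb F_q^{\lfloor nR_i\rfloor}$. The source draws $\omega$ uniformly among the elements for which every $Y_i$ has label $W_i$. Each destination outputs the label of what it receives.

**Lemma 2.** Let $\delta>0$. Suppose that for all large $n$ there is a flat inner code with
$$H(Y_B\mid Y_T)\ge n(R_B+k+\delta)\quad\text{for all admissible }(B,T).$$
Then $R$ is securely achievable against any processing eavesdropper of rate $k$, with $\varepsilon_n$ exponentially small.

The proof, which uses random labels, is in Appendix B. For the wiretapper, the usual linear coset coding suffices.

**Lemma 3.** Let $\delta>0$. Suppose that for all large $n$ there is a linear inner code with $H(Y_B\mid Y_T,X_Z)\ge n(R_B+\delta)$ for all admissible $(B,T)$ and all $|Z|\le k$. Then $R$ is achievable against the wiretapper with perfect secrecy.

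*Proof.* Use the labels $G_iY_i$, with independent uniform matrices $G_i$. Fix $B,T,Z$ and nonzero row vectors $a_i$ for $i\in B$. The form $\sum_{i\in B}a_iG_iY_i$ is uniform in the span of the coordinates of $Y_B$. It therefore lies in the span of the coordinates of $(Y_T,X_Z)$ with probability $q^{-H(Y_B\mid Y_T,X_Z)}$.

There are at most $q^{nR_B}$ choices of the $a_i$, and a bounded number of triples $(B,T,Z)$. So for some matrices this never happens. Then $(G_iY_i)_{i\notin T}$ is uniform and independent of $(Y_T,X_Z)$ for all $T$ and $Z$. In particular every message tuple occurs. Given the messages, the law of $(Y_T,X_Z)$ depends only on $W_T$. ∎

For reduced capacities $0\le\lambda_e\le C_e$, let $M_A(\lambda)$ denote the resulting min-cut capacities.

**Proposition 1.** Suppose that some $\lambda$ satisfies
$$M_{B\cup T}(\lambda)-M_T(\lambda)\ge R_B+k\quad\text{for all admissible }(B,T).\tag{5}$$
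Then $R\in\mathcal R_c$. With unit capacities and integer $k$, $R$ is also a limit of tuples achievable against the wiretapper with perfect secrecy.

*Proof.* We use the algebraic construction of [12]. Take $s$ with $q^s\ge2^m$, and split edge $e$ into $\lfloor n\lambda_e/s\rfloor$ edges over $\mathbb F_{q^s}$. The source sends independent uniform symbols, and the relay coefficients are treated as indeterminates.

For each nonempty $A$, Menger's theorem gives a nonzero minor of the transfer matrix to $Y_A$ whose order is the min-cut. This minor is a signed sum over systems of edge-disjoint paths, so it has degree at most one in each coefficient. The product of the $2^m-1$ minors is thus nonzero at some point over $\mathbb F_{q^s}$.

This gives a linear inner code with $H(Y_A)=nM_A(\lambda)+O(1)$ for all $A$. Now apply Lemma 2 to the rates $R_i-2\delta$ and let $\delta\to0$. Lemma 3 applies in the same way, because $H(X_Z)\le kn$. ∎

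### B. Proof of Theorem 2

Let $R$ satisfy (4). We find $\lambda$ satisfying (5).

**Case 1.** Take $\lambda_e=C_e$.

**Case 2.** Here (4) reads $\sum_{i\in A}(R_i+k)\le M_A$. By the max-flow min-cut theorem, some flow $\lambda$ delivers exactly $R_i+k$ to each $D_i$. Then $M_A(\lambda)=R_A+k|A|$, which gives (5).

**Case 3.** Reduce the total capacity entering each $D_i$ to exactly $R_i+k$. Reduce the edges from its relay first, and touch the edges from $S$ only when the former have reached zero. Leave all other edges unchanged. Then $M_T(\lambda)\le R_T+k|T|$.

Consider a min-cut for $A$ under $\lambda$, given by a vertex set $U\ni S$. We may assume that $U$ contains all destinations outside $A$. Let $A'$ be the set of $i\in A$ for which a reduced edge into $D_i$ leaves $U$.

For $i\in A'$, the order of reduction ensures that all edges into $D_i$ with positive $\lambda_e$ leave $U$. They contribute $R_i+k$ to the cut. The edges of the cut that enter no $D_i$ with $i\in A'$ are unreduced, and they form a cut for $A\setminus A'$. Hence, by (4),
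$$M_A(\lambda)\ge M_{A\setminus A'}+R_{A'}+k|A'|\ge R_A+k\min\{|A|,c+1\}.$$
For $A=B\cup T$, the minimum is at least $|T|+1$. Subtracting the bound on $M_T(\lambda)$ gives (5). ∎

## V. Networks with arbitrary topology and one corrupted destination

A destination with several in-neighbors may have to receive more than it needs, and Eve sees this excess when she corrupts it. For $c=1$ the resulting loss can be computed exactly. Let $\Lambda_j$ be the sum of $\lambda_e$ over the edges entering $D_j$.

**Theorem 3.** On any network, $R\in\mathcal R_1$ if and only if there are $0\le\lambda_e\le C_e$ such that
$$M_B(\lambda)\ge R_B+k,\qquad M_{B\cup\{j\}}(\lambda)\ge\Lambda_j+R_B+k\tag{6}$$
for all nonempty $B\subseteq\operatorname{supp}R$ and all $j\in\operatorname{supp}R\setminus B$. For rational data, membership can be decided in polynomial time.

*Proof.* Since $M_{\{j\}}(\lambda)\le\Lambda_j$, condition (6) implies (5).

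Conversely, take $h$ from Lemma 1(i), and order the edges entering each destination. For such an edge $e$, let $\lambda_e$ be the conditional $h$-value of $X_e$ given the earlier edges into the same destination. For all other edges, let $\lambda_e=C_e$. Then $\Lambda_j=h(Y_j)$.

Take a min-cut for $A$ under $\lambda$ that contains no edge into a destination outside $A$. Split it into the edges $F_1$ that enter destinations and the remaining edges $F_0$. Every block of $Y_A$ outside $F_1$ is a function of $X_{F_0}$. The chain rule therefore gives
$$h(Y_A)\le h(X_{F_0})+\sum_{e\in F_1}\lambda_e\le M_A(\lambda).\tag{7}$$
Together with (3), this proves (6).

It remains to obtain a small linear program when $|\operatorname{supp}R|\ge2$. For each ordered pair $i\ne j$ in the support, require a flow within $\lambda$ that delivers $\Lambda_j$ to $D_j$, $R_i+k$ to $D_i$, and $R_l$ to every other $D_l$. The cut conditions for these flows include (6). Conversely, they all follow from (6) and $\Lambda_j\le M_{\{j\}}(\lambda)$. The $\lambda$ constructed above satisfies this last inequality by (7). ∎

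**Remark 2.** The bound (4) can fail for $m=3$ and $c=k=1$. Take unit edges $S\to u$, $S\to v$, $u\to D_1$, $v\to D_2$, $u\to D_3$, $v\to D_3$, and $S\to D_i$ for each $i$. The tuple $(1,1,1)$ satisfies (4). In (6) we need $\Lambda_1,\Lambda_2\ge2$, and hence $M_{\{1,3\}}(\lambda),M_{\{2,3\}}(\lambda)\ge4$. This forces $\Lambda_3=3$. But then (6) requires $M_{\{1,3\}}(\lambda)\ge5$, whereas $M_{\{1,3\}}=4$.

## VI. Networks with arbitrary topology and two or more corrupted destinations

**Theorem 4.** Fix $c\ge2$. No algorithm, given a unit capacity network, an integer $k$ and an integer tuple $R$, decides whether $R\in\mathcal R_c$. The same holds for $\mathcal R_c^{\rm tap}$.

*Proof.* It is undecidable whether an integer-valued function $\rho$ on the subsets of a finite set $\mathcal N$ is almost entropic [11, Theorem 1]. We may assume that $\rho$ is a polymatroid and, after deleting elements of rank zero, that it is positive on nonempty sets.

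**Construction.** There is one *principal* destination for each nonempty $\sigma\subseteq\mathcal N$, and there are $2c^2+2$ *auxiliary* destinations. For a set $I$ of destinations, let $\tilde\rho(I)$ be $\rho$ of the union of its principal members. Write $\tilde\rho(i\mid T)=\tilde\rho(T\cup\{i\})-\tilde\rho(T)$.

We choose positive integers $\alpha_J$, for the sets $J$ of destinations with $1\le|J|\le c+1$, such that
$$\psi(I)=\tilde\rho(I)+\sum_{J\cap I\ne\emptyset}\alpha_J$$
depends only on $|I|$ when $|I|\le c+1$. To do so, write $\tilde\rho(I)=\sum_{\emptyset\ne K\subseteq I}(-1)^{|K|+1}\mu_K$ by Möbius inversion, with integers $\mu_K$. By inclusion–exclusion, it suffices that $\mu_K+\sum_{J\supseteq K}\alpha_J$ depend only on $|K|$. We arrange this by choosing $\alpha_K$ for $|K|=c+1,c,\dots,1$ in turn.

There is then an integer $k\geq1$ such that, whenever $|T|=c$ and $i\notin T$,
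$$k=\psi(T\cup\{i\})-\psi(T)=\tilde\rho(i\mid T)+\sum_{J\ni i,\ J\cap T=\emptyset}\alpha_J.\tag{8}$$
Since $\psi$ is monotone and submodular, $\psi(B\cup T)-\psi(T)\ge k$ for all admissible pairs.

The network consists of the following bundles of unit edges:

- $S\to u$ of size $\rho(\mathcal N)$, and $u\to D_\sigma$ of size $\rho(\sigma)$;
- $S\to v_J$ and $v_J\to D_j$ for $j\in J$, each of size $\alpha_J$;
- $S\to D_i$ of size $k$, for every $i$.

Set $R_i=k$ for all $i$. Since $\mathcal R_c\subseteq\mathcal R_c^{\rm tap}$, the following two implications prove both statements.

**If $\rho$ is almost entropic, then $R\in\mathcal R_c$.** Chan and Yeung [13] showed that every almost entropic function is a limit of positive multiples of entropy functions of coset variables $(gG_a)_{a\in\mathcal N}$. Here $g$ is uniform in a finite group and the $G_a$ are subgroups. Every subtuple of such variables is uniform on its range.

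Taking independent copies, we obtain, for any $\delta>0$ and all large $n$, variables $(\xi_a)$ with this uniformity property and
$$n(\rho(\sigma)-\delta)\le H(\xi_\sigma)\le n\rho(\sigma)\quad\text{for all }\sigma.$$
Send $\xi_{\mathcal N}$ to $u$ and $\xi_\sigma$ to $D_\sigma$. Fill the other source edges with independent uniform symbols, and let each $v_J$ forward its input to all of $J$. This inner code is flat, and
$$H(Y_B\mid Y_T)\ge n\big(\psi(B\cup T)-\psi(T)+k|B|-\delta\big)\ge n(R_B+k-\delta).$$
Apply Lemma 2 to the rates $R_i-2\delta$ and let $\delta\to0$.

**If $R\in\mathcal R_c^{\rm tap}$, then $\rho$ is almost entropic.** Take $h$ from Lemma 1(ii). Let $U_{J,j}$ be the traffic from $v_J$ to $D_j$. Let $V_i$ be the traffic from $u$ to $D_i$, which is constant for auxiliary $i$. Define the nonnegative deficits
$$\eta_{J,j}=\alpha_J-h(U_{J,j}),\qquad\eta_i=\tilde\rho(\{i\})-h(V_i).$$
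For $i,j\in J$ we have $h(U_{J,i}\mid U_{J,j})\le\eta_{J,j}$, since both are functions of the input of $v_J$.

Let $|T|=c$ and $i\notin T$, and let Eve tap the $k$ edges $S\to D_i$. Lemma 1(ii) and subadditivity give
$$k\le h(V_i\mid V_T)+\sum_{J\ni i,\ J\cap T=\emptyset}(\alpha_J-\eta_{J,i})+\sum_{J\ni i}\sum_{j\in J\cap T}\eta_{J,j}.$$
By (8), this is
$$\tilde\rho(i\mid T)-h(V_i\mid V_T)+\sum_{J\ni i,\ J\cap T=\emptyset}\eta_{J,i}\le\sum_{J\ni i}\sum_{j\in J\cap T}\eta_{J,j}.\tag{9}$$

Average (9) over uniform $c$-sets $T$ of auxiliary destinations other than $i$. For these sets, the first difference equals $\eta_i$. Each destination belongs to $T$ with probability at most $p=c/(2c^2+1)$, and $|J\setminus\{i\}|\le c$. Summing over $i$ yields
$$\sum_i\eta_i+(1-cp)\sum_{J,j}\eta_{J,j}\le cp\sum_{J,j}\eta_{J,j}.$$
As $cp<1/2$, all deficits vanish. Thus $h(V_\sigma)=\rho(\sigma)$. Moreover, after padding $T$ with auxiliary destinations, (9) gives
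$$h(V_i\mid V_T)\ge\tilde\rho(i\mid T)\quad\text{for all sets }T\text{ of at most two principal destinations and all }i\notin T.$$

Taking $T=\{\tau\}$ and $i=\sigma$ gives $h(V_\sigma,V_\tau)\ge\rho(\sigma\cup\tau)$. For the reverse inequality, note that all the $V_i$ together have $h$-value at most $\rho(\mathcal N)$. This suffices if $\sigma$ or $\tau$ is $\mathcal N$. Otherwise,
$$\rho(\mathcal N)-h(V_\sigma,V_\tau)\ge h(V_{\mathcal N}\mid V_\sigma,V_\tau)\ge\rho(\mathcal N)-\rho(\sigma\cup\tau).$$
Hence $h(V_\sigma,V_\tau)=\rho(\sigma\cup\tau)$ for all $\sigma,\tau$.

It follows that $h(V_\tau\mid V_\sigma)=0$ for $\tau\subseteq\sigma$. So $V_{\sigma\cup\tau}$ determines $(V_\sigma,V_\tau)$ under $h$. The two have the same $h$-value, so they determine each other. By induction on $|\sigma|$, we get $h\big((V_{\{a\}})_{a\in\sigma}\big)=\rho(\sigma)$. Since $h$ is almost entropic, so is $\rho$. ∎

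The statement about $\mathcal R_c^{\rm tap}$ concerns vanishing leakage. We do not claim it for perfect secrecy.

## VII. Comparisons with other eavesdroppers

### A. Larger Windows and Adaptive Processing

For $k,g>0$, a *$(k,g)$-eavesdropper* makes $\lfloor kn\rfloor$ queries. Each query returns one symbol, which is an arbitrary function of at most $gn$ linear forms in $X$.

**Proposition 2.** Theorems 1–3 hold for this eavesdropper with $k$ replaced by $\kappa$. Here $\kappa=\max\{k,g\}$ if the queries are chosen together, and $\kappa=k+g$ if each query may depend on the earlier answers.

*Proof.* A query is described by $q^{gn}+O(n^2)$ symbols. A nonadaptive strategy contains $O(n)$ queries, and an adaptive one contains $O(q^{kn})$. So (P2) holds at rate $\kappa$, which gives achievability.

For the converse, fix two message tuples and a linear observation $LX$ with at most $\kappa n-3$ rows. The distance between the two laws of $(Y_T,LX)$ is attained by a binary test, and Eve can evaluate this test. In the nonadaptive case, she either reads all the rows or computes the test in one query. In the adaptive case, she reads up to $\lfloor kn\rfloor-1$ rows and computes the test from the remaining rows in her last query.

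A secure code is therefore secure against the maps in (P1) at every rate below $\kappa$. By Lemma 1(i) and compactness, (3) holds with $\kappa$ in place of $k$. The converses use nothing else. ∎

In particular, the exponent $k$ in (P2) cannot be increased.

### B. The Wiretapper with Corrupted Destinations

**Corollary 1.** Assume unit capacities and integer $k$. Suppose that $c=0$, or that every destination has at least $k$ edges directly from $S$. Then the regions in Theorems 2 and 3 are also the perfect secrecy capacity regions against the wiretapper.

*Proof.* Achievability is in Proposition 1. For $c=0$, the converse is (1).

Otherwise, take $h$ from Lemma 1(ii), and let $Y_i'$ be $Y_i$ without $k$ of its direct edges. Tapping these edges for one $i\in B$ gives $R_B\le h(Y'_B\mid Y'_T)+k(|B|-1)$. Now replace the traffic on all the omitted edges by independent uniform symbols. The resulting element of $\mathcal H$ satisfies (3), so the converses apply. ∎

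The case $c=0$ contains [1, Theorem 2]. One might hope for an equally simple answer with corrupted destinations on every network, at least for $m=2$. The next theorem, proved in Appendix C, rules out a polynomial-time characterization unless P = NP.

**Theorem 5.** For $m=2$ and $c=1$, with $k$ part of the input, deciding whether $R\in\mathcal R_1^{\rm tap}$ is coNP-hard. The same holds under perfect secrecy.

## Appendix A. Proof of Lemma 1

By compactness of $\mathcal H$, it suffices to treat achievable $R$. By (2) and decodability,
$$H(Y_B\mid Y_T,X_Z)\ge I(W_B;Y_B\mid Y_T,X_Z)\ge nR_B-o(n),$$
which proves (ii).

For (i), write $W=W_B$ and $Y=Y_T$. Let $U=(U_1,\dots,U_d)$ be the blocks on the edges entering the destinations in $B$. As above, $I(W;U\mid Y)\ge nR_B-o(n)$. It remains to show that $H(U\mid Y,W)\ge kn-o(n)$, and we may assume $k>0$.

Fix a small $\delta>0$. Consider the finitely many vectors $b\in(\delta\mathbb Z_{\ge0})^d$ with $\sum_j(b_j+\delta)\le k$. Let $\mathcal S_b(y,w)$ be the set of $u$ that the decoders map to $w$ and that satisfy
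$$\Pr(u_j\mid u_1,\dots,u_{j-1},y,w)\ge q^{-nb_j}\quad\text{for all }j.$$
This set is empty if $\Pr(y,w)=0$. We claim that $\pi_b=\Pr\big(U\in\mathcal S_b(Y,W)\big)$ tends to zero.

Draw independent uniform matrices $L_j$ with $\lfloor n(b_j+\delta)\rfloor$ rows, and put $V=(L_jU_j)_j$. By (P1), Eve can observe $V$. Say that $(w,y,v)$ *passes* if some $s\in\mathcal S_b(y,w)$ has $L_js_j=v_j$ for all $j$. For every choice of matrices, $(W,Y,V)$ passes with probability at least $\pi_b$.

Let $W'$ be an independent copy of $W$. If $(W',Y,V)$ passes, one of two things happens.

- The witness $s$ equals $U$. Then the decoders output $W'$, which has probability at most $q^{m-nR_B}$.
- The witness first differs from $U$ at some position $j$. Given $(U,Y,W')$, there are at most $q^{nb_j}$ candidates for $s_j$. Each has $L_js_j=L_jU_j$ with probability at most $q^{1-n(b_j+\delta)}$.

So for some fixed matrices, $(W',Y,V)$ passes with probability at most $\theta=q^{m-nR_B}+dq^{1-n\delta}$. Data processing for relative entropy gives
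$$I(W;Y,V)\ge\pi_b\log(1/\theta)-1 .$$
Since $\log(1/\theta)$ grows linearly in $n$, (2) proves the claim.

Suppose that decoding is correct and $-\log\Pr(U\mid Y,W)\le n(k-2d\delta)$. Expand this quantity by the chain rule, and round each of its $d$ nonnegative terms up to a multiple of $n\delta$. This shows that $U\in\mathcal S_b(Y,W)$ for one of our vectors $b$. The event therefore has vanishing probability, and
$$H(U\mid Y,W)\ge(1-o(1))\,n(k-2d\delta).$$
Letting $\delta\to0$ completes the proof. ∎

## Appendix B. Proof of Lemma 2

Choose all labels independently and uniformly. Put
$$\nu_B=\prod_{i\in B}q^{\lfloor nR_i\rfloor},\qquad\eta=q^{-(k+\delta)n},\qquad\epsilon=q^{-\delta n/(2m+2)} .$$
A *test* is a set $F=\{\omega:\phi(X(\omega))\in\mathcal O\}$, where $\phi\in\Phi_n$ and $\mathcal O$ is any set of outputs. The tests include $\Omega$ and are closed under complement. By (P2), there are at most $\exp(q^{kn+o(n)})$ of them.

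Fix $T\ne[m]$ with $|T|\le c$, a value $y$ of $Y_T$, and labels $w_i$ for $i\notin T$. There are $q^{O(n)}$ such choices. Let $\Omega_y=\{\omega:Y_T(\omega)=y\}$. Let $I_\omega$ indicate that $Y_i(\omega)$ has label $w_i$ for all $i\notin T$, and set
$$p=1/\nu_{[m]\setminus T},\qquad\mu=p|\Omega_y|,\qquad N_y(F)=\sum_{\omega\in F\cap\Omega_y}I_\omega .$$
By flatness, $\mu$ does not depend on $y$. Flatness and the hypothesis also give, for every nonempty $B$ disjoint from $T$ and every $z$,
$$\big|\{\omega\in\Omega_y:Y_B(\omega)=z\}\big|\le\eta|\Omega_y|/\nu_B.\tag{10}$$

**Lower tail.** Each $I_\omega$ is a product of variables from one family of independent indicators. For a sum $N$ of such products, Janson's inequality [14, Theorem 2.14] states that
$$\Pr(N<\mathbb EN-a)\le\exp\big(-a^2/(2\bar\Delta)\big).$$
Here $\bar\Delta$ is the sum of $\mathbb E[I_\omega I_{\omega'}]$ over the ordered pairs that share a factor, including $\omega=\omega'$.

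A pair that shares exactly the factors indexed by $B$ contributes $p^2\nu_B$. So (10) gives $\bar\Delta\le2^m\mu^2\eta$, and
$$\Pr\big(N_y(F)<p|F\cap\Omega_y|-\epsilon\mu\big)\le\exp\big(-2^{-m-1}q^{(k+\delta/2)n}\big).$$
This survives a union bound over all tests and all choices of $T,y,w$.

**Upper tail.** We need this only for $F=\Omega$, and we use the moment method of [15]. Let $t=\lceil\epsilon^{-2}\rceil$, and condition on $I_{\omega_1}=\dots=I_{\omega_j}=1$ with $j<t$.

For $\omega\in\Omega_y$, let $B(\omega)$ be the set of $i\notin T$ for which $Y_i(\omega)$ is among $Y_i(\omega_1),\dots,Y_i(\omega_j)$. The conditional mean of $I_\omega$ is $p\nu_{B(\omega)}$. By (10), at most $j^{|B|}\eta|\Omega_y|/\nu_B$ elements have $B(\omega)=B\ne\emptyset$. The conditional mean of $N_y(\Omega)$ is thus at most
$$\mu(1+t^m\eta)\le\mu(1+2^m\epsilon^2).$$
Expanding the power one factor at a time gives $\mathbb E[N_y(\Omega)^t]\le\mu^t(1+2^m\epsilon^2)^t=O(\mu^t)$. By Markov's inequality,
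$$\Pr\big(N_y(\Omega)>(1+\epsilon)\mu\big)=O\big((1+\epsilon)^{-t}\big)=O\big(e^{-1/(2\epsilon)}\big).$$
This survives a union bound over $T,y,w$.

**Decoding and security.** Fix a labeling for which none of these bad events occurs. Applying the lower bound to complements, we have in all cases
$$|N_y(\Omega)-\mu|\le\epsilon\mu,\qquad\big|N_y(F)-p|F\cap\Omega_y|\big|\le2\epsilon\mu .$$
The case $T=\emptyset$ shows that every message tuple has an encoding, so decoding is always correct.

A strategy of Eve and an event in her view specify a test $F_y$ for each $y$. Under the message tuple $w$, this event has probability
$$\sum_yN_y(F_y)\Big/\sum_yN_y(\Omega),$$
where $y$ ranges over the values of $Y_T$ with labels $w_T$. This ratio is within $3\epsilon/(1-\epsilon)$ of the average of $|F_y\cap\Omega_y|/|\Omega_y|$ over the same $y$. That average depends on $w$ only through $w_T$. Hence $\varepsilon_n\le6\epsilon/(1-\epsilon)$. ∎

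## Appendix C. Proof of Theorem 5

Deciding whether a circulant graph has an $r$-clique is NP-hard [16]. Let the graph have $v$ vertices and $f$ links. The other instances being trivial, assume $2\le r\le v$ and $\binom r2<f$. Set
$$k=f-\tbinom r2,\qquad K=4kr+f+k+v,\qquad\ell=16kK .$$
The network has:

- $K$ *bottleneck* edges $S\to u$;
- one edge $u\to a_e$ for each link $e$;
- *bundles* of $\ell$ edges $a_e\to b_x$ for each endpoint $x$ of $e$, $b_x\to D_1$ for each vertex $x$, and $u\to D_2$.

Let $R_1=r/2+3/8$ and $R_2=K-k-v/2-1/8$.

**Without an $r$-clique, $R$ is achievable with perfect secrecy.** Work over a large extension of $\mathbb F_q$. Let each edge carry $2\ell$ field symbols, and call this amount one unit. The source sends $K$ uniform units.

Node $u$ computes linear functions $P_{e,x}$ of half a unit each, one for each link $e$ and endpoint $x$. They are routed through $a_e$ to $b_x$, which sends $\sum_{e\ni x}P_{e,x}$ to $D_1$. Node $u$ also sends $D_2$ a linear function $Y_2$ of $K-k-v/2$ units. Each bundle spreads its load evenly, so any $k$ bundle edges carry at most $1/16$ of a unit.

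Since $f+k\le K$, a generic choice makes the $P_{e,x}$ jointly uniform and independent of any $k$ bottleneck edges. Let $Z$ be any set of at most $k$ edges outside the bundles. Since $(Y_1,X_Z)$ occupies at most $v/2+k$ units, a generic $Y_2$ is uniform and independent of $(Y_1,X_Z)$ for every such $Z$.

At least $\binom r2$ links $e$ have their edge $u\to a_e$ untapped. As there is no $r$-clique, these links cover at least $r+1$ vertices. In units, therefore,
$$H(Y_1\mid Y_2,X_Z)\ge\frac{r+1}2,\qquad H(Y_2\mid Y_1,X_Z)=K-k-\frac v2 .$$
Tapped bundle edges lower these two values, and the joint conditional entropy, by at most $1/16$. Repeating the code, we can apply Lemma 3 with $\delta=1/32$.

**With an $r$-clique, $R\notin\mathcal R_1^{\rm tap}$.** Suppose otherwise. Take $h$ from Lemma 1(ii), and put $y=h(Y_1)$.

Given $Y_1$, the bottleneck has conditional $h$-value at most $K-y$. By submodularity, some $k$ of its edges account for at least a fraction $k/K$ of that value. If Eve taps them and corrupts $D_1$, we get $R_2\le(1-k/K)(K-y)$. Equivalently,
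$$(1-k/K)\,y\le v/2+1/8.\tag{11}$$

Order the vertices. Let $y_x$ be the conditional $h$-value of the traffic from $b_x$ to $D_1$, given the corresponding traffic for the earlier vertices. Then $\sum_xy_x=y$.

For an $r$-clique $Q$, let Eve tap $u\to a_e$ for the $k$ links that are not inside $Q$. This determines the output of $b_x$ for all $x\notin Q$, so $R_1\le\sum_{x\in Q}y_x$. Averaging over the $v$ rotations of $Q$ gives $R_1\le ry/v$. By (11),
$$(1-k/K)R_1\le r/2+1/8 .$$
But $k/K\le1/(4r)$, so the left side is at least $r/2+1/4-3/(32r)$, which exceeds $r/2+1/8$. This is a contradiction. ∎
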